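# Measuring the Dark Matter Density near the Earth through Apsidal Precession with TianQin and the Moon

Claude

*Autonomous unpublished manuscript*

## Abstract

Liang et al. forecast that comparing the Kepler masses of TianQin's low and high orbits would reveal a homogeneous dark matter density of $10^{-8}\,{\rm kg\,m^{-3}}$ near the Earth. The best existing geocentric limit corresponds to $10^{-10}\,{\rm kg\,m^{-3}}$. We improve on both by using apsidal precession. For TianQin, the obstacle is spacecraft self-gravity, which also causes precession. We show that the constellation has three eccentric modes whose precession rates, averaged with weights $5:6:2$, are free of self-gravity at first order. With conventional forces taken as modeled, the forecast sensitivity is $5\times10^{-12}\,{\rm kg\,m^{-3}}$ at a radius of $10^5$ km, for any spherical profile. For the Moon, a published laser-ranging fit already implies a homogeneous density of $(-0.9\pm0.6)\times10^{-13}\,{\rm kg\,m^{-3}}$. The resulting conservative limit, $2.1\times10^{-13}\,{\rm kg\,m^{-3}}$, is a thousand times tighter than the existing one. A sharp inequality carries it inward for steady collisionless matter whose orbits reach beyond the Moon.

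## I. Introduction

All established evidence for dark matter is gravitational [1]. Stellar dynamics puts the density of local dark matter (LDM) in the Galaxy near $5\times10^{-22}\,{\rm kg\,m^{-3}}$ [2]. Planetary and asteroid orbits limit a Sun-centered distribution to between $10^{-16}$ and $10^{-14}\,{\rm kg\,m^{-3}}$, depending on radius [3,4]. These limits do not apply to matter that travels with the Earth, which acts on the planets as part of the Earth's mass.

Geocentric limits have relied on mass comparisons. Adler [5] found a dark mass of $(0.3\pm4)\times10^{-9}M_{\rm E}$ between the LAGEOS satellite and the Moon, and this constraint is still in use [6]. For a homogeneous medium, its $1\sigma$ error is $1.0\times10^{-10}\,{\rm kg\,m^{-3}}$. Liang, Huang, Zhang and Hu [7] applied the same principle to TianQin's orbits at 6600 km and $10^5$ km and forecast $1\times10^{-8}\,{\rm kg\,m^{-3}}$. Both results are limited by the accuracy of absolute distances.

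Apsidal precession avoids this limitation, because it accumulates with time and does not respond to a change of the central mass. It is the standard probe of Sun-centered dark matter [3,8]. Near the Earth it has been used to constrain fifth forces [9,10], and Adler noted that lunar ranging tests the inverse-square law more tightly than his mass comparison does [5]. Cerdonio et al. [11] proposed detecting LDM through the breathing of LISA's arms.

In this paper, we build on these ideas to obtain three results that are, to our knowledge, new. The first is a TianQin observable that separates LDM from spacecraft self-gravity. The second is a geocentric density limit from existing lunar data. The third is an inequality that extends this limit to smaller radii without assuming homogeneity.

Section II develops the method. Sections III and IV apply it to TianQin and to the Moon, and Sec. V summarizes. The derivations are in the appendices.

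## II. Methodology

We take the LDM to be static and spherical about the Earth, as in Refs. [5,7], with an arbitrary profile $\rho(r)$. Consider an orbit with semimajor axis $a$, eccentricity $e$ and mean motion $n$. To first order in $\rho$, its longitude of perigee $\varpi$ drifts at the mean rate

$$
\dot\varpi=-\frac{2\pi G\sqrt{1-e^2}}{n}\,\bar\rho , \tag{1}
$$

where

$$
\bar\rho=\frac{2}{\pi}\int_0^\pi \rho\big(a(1-e\cos E)\big)\,(1-e\cos E)\sin^2E\,dE . \tag{2}
$$

This is a form of the known central-force result [8,12], derived for completeness in Appendix A. The weight in Eq. (2) is nonnegative and integrates to one. Hence $\bar\rho$ is an average of the density between perigee and apogee, and matter at other radii cannot cancel it.

Equation (1) alone would gain little for a drag-free satellite. A constant inward acceleration $f$ from the spacecraft's own gravity imitates a density $f/(2\pi Ga)$. At $a=10^5$ km, an unknown $f=10^{-10}\,{\rm m\,s^{-2}}$ gives $2.4\times10^{-9}\,{\rm kg\,m^{-3}}$.

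A triangular constellation can remove this degeneracy. Dark matter pulls toward the Earth, whereas self-gravity turns with the spacecraft. In TianQin, each spacecraft points along the bisector of its two arms [13], and that direction depends on the other two satellites.

Let satellites $j=0,1,2$ move in one plane with mean longitudes $nt+2\pi j/3$. Any set of small eccentricities is a superposition of three modes, $k=0,+1,-1$. In mode $k$, the satellites have a common eccentricity $e_k$ and mean anomalies

$$
\mathcal M_j=\mathcal M_0+\frac{2\pi kj}{3}. \tag{3}
$$

The arm lengths then oscillate with amplitude $A_kae_k$, where

$$
A_0=\sqrt3,\qquad A_{+}=\frac{\sqrt3}{2},\qquad A_{-}=\frac{3\sqrt3}{2}. \tag{4}
$$

None of these vanishes, so the inter-satellite links measure the mean anomalies. Orbit determination supplies the mean longitudes, and the difference of the two is $\varpi$.

Let $\delta\phi$ be the departure of a satellite's vertex angle from $60^\circ$. We allow its self-gravity to have the components

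$$
f+b\,\delta\phi\quad\text{(inward along the bisector)},\qquad s+c\,\delta\phi\quad\text{(transverse)}. \tag{5}
$$

The terms $b$ and $c$ describe the mass that moves when the telescopes follow the arms. All four constants are unknown and may differ between satellites.

Appendix B shows that, to first order in the perturbations and leading order in $e_k$, each satellite precesses in the three modes at the rates

$$
\begin{aligned}
\dot\varpi_0&=-\frac{2\pi G\bar\rho}{n}-\frac{f}{na},\\
\dot\varpi_+&=-\frac{2\pi G\bar\rho}{n}+\frac{3f-\sqrt3\,b}{4na},\\
\dot\varpi_-&=-\frac{2\pi G\bar\rho}{n}+\frac{f+3\sqrt3\,b}{4na}.
\end{aligned} \tag{6}
$$

The constants $s$ and $c$ do not appear. We treat $\bar\rho$ as common to the modes, since they sample the same radius to within a few hundred kilometers. Eliminating $f$ and $b$ gives

$$
\boxed{\;\bar\rho=-\frac{n}{2\pi G}\,\frac{5\dot\varpi_0+6\dot\varpi_++2\dot\varpi_-}{13}\;} \tag{7}
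$$

Equation (7) contains neither the Earth's mass nor the orbital radius, and it holds for each satellite separately. The weights $w_k=(5,6,2)/13$ are positive and sum to one, so the cancellation does not amplify errors.

We propose exciting each mode in two runs of duration $\tau$, with the eccentricity vectors reversed in the second run. A once-per-orbit disturbance that repeats in both runs, such as a seasonal thermal force, then cancels in their mean. We also average over the three satellites.

Three errors enter the estimate:

- $\sigma_\theta$ is the error of the mean longitude at each end of a run.
- $\sigma_L$ is the error in each quadrature of the once-per-orbit arm oscillation at each end.
- $S_a$ is the one-sided power spectral density of acceleration noise per axis, taken as white near the orbital frequency.

We take the errors to be independent between runs and between ends. We allow $\sigma_\theta$ and $\sigma_L$ to be fully correlated across the constellation, while acceleration noise is independent between satellites. Error propagation (Appendix B) then gives

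$$
\sigma_\rho^2=\sum_k w_k^2\left\{\left(\frac{n}{2\pi G\tau}\right)^2\left[\sigma_\theta^2+\frac{\sigma_L^2}{(A_kae_k)^2}\right]+\frac{5S_a}{24\,\tau\,(2\pi Gae_k)^2}\right\}. \tag{8}
$$

## III. TianQin case

TianQin will fly three drag-free satellites at $a=10^5$ km, where $n=2.0\times10^{-5}\,{\rm s^{-1}}$. It will observe in two three-month windows per year for five years [14]. We use six of these windows, with $\tau=90$ days, and pair runs in the same season. Resetting the eccentricities between windows requires velocity changes of a few meters per second.

We choose

$$
e_0=1.4\times10^{-3},\qquad e_+=2.0\times10^{-3},\qquad e_-=6\times10^{-4}.
$$

Each mode adds less than $5\,{\rm m\,s^{-1}}$ to the range rates and less than $0.1^\circ$ to the vertex angles. These amounts equal the margins between the two-year and five-year stability requirements of Ref. [15].

For orbit determination we keep the 0.1 m accuracy of Ref. [7], so $\sigma_\theta=10^{-9}$. For the links we assume $\sigma_L=0.1$ mm, or $6\times10^{-13}$ of an arm. We assume $S_a^{1/2}=10^{-12}\,{\rm m\,s^{-2}\,Hz^{-1/2}}$ at the orbital frequency of $3.2\,\mu$Hz. This is a thousand times TianQin's millihertz goal [14], and it exceeds a $1/$frequency extrapolation of the LISA Pathfinder noise at $20\,\mu$Hz [16].

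**Table I.** Contributions to Eq. (8).

| Source | Longitude | Arm length | Acceleration | Total |
|---|---|---|---|---|
| Error ($10^{-12}\,{\rm kg\,m^{-3}}$) | 3.8 | 2.0 | 1.7 | 4.6 |

The forecast is therefore

$$
\sigma_\rho\simeq5\times10^{-12}\,{\rm kg\,m^{-3}}\qquad\text{at } r=10^5\ {\rm km}. \tag{9}
$$

This is 2000 times smaller than the error in Ref. [7], and it requires neither homogeneity nor the low-orbit satellite. For comparison, the $1\sigma$ mass bound of Ref. [5] limits a nonincreasing profile at this radius only to $6\times10^{-9}\,{\rm kg\,m^{-3}}$.

Like the forecast of Ref. [7], Eq. (9) treats conventional forces as modeled. These include the lunisolar tides, the Earth's multipoles, relativity and the tide across each spacecraft.

The largest of them is the lunar tide. For TianQin's nearly polar orbit, the standard quadrupole precession [17], averaged over the apsidal direction, is $-3GM_{\rm M}/(8nd^3)$, where $M_{\rm M}$ and $d$ are the Moon's mass and distance. It is equivalent to a density of $7.7\times10^{-5}\,{\rm kg\,m^{-3}}$. The fractional uncertainty of $3\times10^{-8}$ in $GM_{\rm M}$ [18] thus contributes $2.3\times10^{-12}\,{\rm kg\,m^{-3}}$ through this term, raising the total to $5.2\times10^{-12}\,{\rm kg\,m^{-3}}$.

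The tides also force periodic motion and mix the modes by roughly 10% during a run. The separation of LDM from self-gravity persists under small mixing, because the linear system has full rank (Appendix B). The weights must then be recomputed along the actual trajectory and the tidal parameters fitted jointly. We have not carried out that numerical analysis.

Finally, any other unmodeled once-per-orbit acceleration that reverses with the eccentricity must stay below about $4\pi G\sigma_\rho ae\approx4\times10^{-16}\,{\rm m\,s^{-2}}$ for $e=10^{-3}$.

## IV. Lunar case

The Moon has no self-gravity bias, and its distance has been measured for decades. With $a=384{,}400$ km, $e=0.055$ and $n=2.66\times10^{-6}\,{\rm s^{-1}}$, Eq. (1) shows that a precession of $-1\,{\rm mas\,yr^{-1}}$ corresponds to $9.8\times10^{-13}\,{\rm kg\,m^{-3}}$.

Lunar laser ranging has already been fitted with an equivalent force. Müller, Williams and Turyshev [19] added a Yukawa term to the numerically integrated equations of motion. For the range $\lambda=4\times10^5$ km, they obtained the strength $\alpha=(3\pm2)\times10^{-11}$. The quoted error is their realistic one, which allows for correlations and model limitations.

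Let $M$ be the Earth–Moon mass. By Poisson's equation, the Yukawa potential $-\alpha GM\exp(-r/\lambda)/r$ is exactly the Newtonian potential of a central point mass together with the density

$$
\rho_{\rm Y}(r)=-\frac{\alpha M}{4\pi\lambda^2 r}\exp(-r/\lambda). \tag{10}
$$

The point mass and all matter inside the lunar perigee are absorbed into $GM$, which is a free parameter of the fit. The Yukawa fit is therefore a fit for a density with the shape of Eq. (10). This is an identity between forces, so it holds in the presence of the Sun.

The lunar distance ranges from 356,500 to 406,700 km [20]. Over this interval, $\rho_{\rm Y}$ stays within 16% of its value at $a$. The deviation is mostly odd about $a$, and Eq. (2) gives $\bar\rho_{\rm Y}=\rho_{\rm Y}(a)(1+0.1e^2+\dots)$. Numerically,

$$
\bar\rho_{\rm Y}=-3.0\times10^{-3}\,\alpha\ \ {\rm kg\,m^{-3}}. \tag{11}
$$

The data respond to a smooth profile through its precession. A density of $2\times10^{-13}\,{\rm kg\,m^{-3}}$ builds up a range signal $ae|\dot\varpi|T\approx0.7$ m over $T=35$ years. Its noncumulative signals are at most of order $4\pi G\rho\,ae/n^2\approx0.5$ mm, well below the 2 cm residuals.

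Solar perturbations smear the weight in Eq. (2) over a few thousand kilometers [20]. For a homogeneous medium, or any profile that varies slowly on that scale, we obtain

$$
\bar\rho=(-0.9\pm0.6)\times10^{-13}\,{\rm kg\,m^{-3}}. \tag{12}
$$

To be conservative, we discard the favorable sign of the central value and add $2\sigma$ to its magnitude:

$$
\boxed{\;\bar\rho<2.1\times10^{-13}\,{\rm kg\,m^{-3}}\;} \tag{13}
$$

The same prescription applied to Ref. [5] gives $2.1\times10^{-10}\,{\rm kg\,m^{-3}}$. Under the homogeneity assumption of Ref. [7], Eq. (13) also holds throughout the TianQin shell. The $1\sigma$ error in Eq. (12) is more than $10^5$ times smaller than the sensitivity forecast there.

Fits for the $19.2\,{\rm mas\,yr^{-1}}$ geodetic precession provide a cross-check, shown in Table II. We do not adopt them as limits, because geodetic precession also moves the node and is not exactly equivalent to a central force. The last row suggests that a dedicated fit to newer data could improve Eq. (12) further.

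**Table II.** Densities implied by lunar-ranging fits.

| Fitted quantity | Published value | $\bar\rho$ ($10^{-13}\,{\rm kg\,m^{-3}}$) |
|---|---|---|
| Yukawa strength [19] | $(3\pm2)\times10^{-11}$ | $-0.9\pm0.6$ |
| Fractional geodetic anomaly [21] | $-0.0019\pm0.0064$ | $0.4\pm1.2$ |
| Geodetic precession [22] | confirmed to 0.09% | error $\approx0.2$ |

Homogeneity can be replaced by a dynamical condition. Consider a steady, spherical, collisionless population moving in a spherical potential, and suppose that all its orbits extend beyond the lunar apogee. This description neglects deflection by the Moon and Sun, as is appropriate for fast particles. Appendix C proves that, for any such velocity distribution and any $R$ inside the lunar perigee,

$$
M_{\rm DM}(<R)\le4\pi a^2R\,\bar\rho . \tag{14}
$$

With Eq. (13), the dark mass within $10^5$ km is then below $7\times10^{-12}M_{\rm E}$. The mean density in the shell of Ref. [7] is below $1\times10^{-11}\,{\rm kg\,m^{-3}}$.

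Particles bound well inside the lunar orbit escape this argument. The TianQin measurement of Sec. III would reach those that cross its orbit.

## V. Summary

Apsidal precession improves the gravitational measurement of dark matter near the Earth in two ways. For TianQin, the three-mode combination in Eq. (7) cancels the Earth's mass and the spacecraft self-gravity. It lowers the forecast error from $10^{-8}$ to $5\times10^{-12}\,{\rm kg\,m^{-3}}$. For the Moon, existing data limit a homogeneous density to $2.1\times10^{-13}\,{\rm kg\,m^{-3}}$, three orders of magnitude below the previous geocentric limit.

The TianQin figure is an analytic forecast that requires eccentricity maneuvers and accurate force models. The lunar figure reinterprets a published fit. Both assume spherical symmetry, and both remain far above the Galactic density. For a Sun-centered medium that is smooth on the scale of the Earth's orbit, the planetary limit [3] is still stronger.

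## Appendix A: Derivation of the precession rate

Let $\theta=\varpi+v$ be the longitude, $v$ the true anomaly, $h=r^2\dot\theta$ and $\mu=n^2a^3$. Let $F_r$ and $F_\theta$ be the radial and transverse perturbing accelerations. Differentiating the Laplace vector gives an exact equation for the complex eccentricity $z=e\exp(i\varpi)$:

$$
\mu\dot z=\exp(i\theta)\left[2hF_\theta-i\,(hF_r+r\dot rF_\theta)\right]. \tag{A1}
$$

For an enclosed dark mass $m(r)$, we have $F_r=-Gm/r^2$ and $F_\theta=0$. Using $\dot\varpi={\rm Im}(\dot z/z)$ and $dt=r^2dv/h$, the advance per orbit is

$$
\Delta\varpi=\frac{G}{\mu e}\oint m\cos v\,dv=-\frac{8\pi G}{\mu e}\int_{a(1-e)}^{a(1+e)}\rho\,r^2\sin v\,dr . \tag{A2}
$$

The second equality follows by integration by parts, with $0\le v\le\pi$.

Now substitute $r=a(1-e\cos E)$ and $r\sin v=a\sqrt{1-e^2}\sin E$. The last integral becomes $\tfrac{\pi}{2}a^3e\sqrt{1-e^2}\,\bar\rho$. Multiplying by $n/2\pi$ yields Eq. (1).

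## Appendix B: Derivation of the three-mode estimator

**Geometry.** Label the satellite under study 0, and work in the complex plane rotating with its mean longitude. Write $\omega=\exp(2\pi i/3)$ and $\mathcal M=\mathcal M_0$. To first order in $e$, the positions are

$$
P_j=a\omega^j\left[1+\tfrac12e\exp(i\mathcal M_j)-\tfrac32e\exp(-i\mathcal M_j)\right].
$$

Inserting Eq. (3) puts this in the form $P_j=a[C+(1+\eta)\omega^j+\epsilon\,\omega^{2j}]$. Here $C$ is a common translation, and

$$
\begin{aligned}
k=0:&\quad \eta=-e\cos\mathcal M+2ie\sin\mathcal M, &&\epsilon=0,\\
k=+1:&\quad \eta=0, &&\epsilon=\tfrac12e\exp(i\mathcal M),\\
k=-1:&\quad \eta=0, &&\epsilon=-\tfrac32e\exp(-i\mathcal M).
\end{aligned}
$$

The two arms at vertex 0 are

$$
P_{\pm1}-P_0=a(\omega^{\pm1}-1)\left[1+\eta+\epsilon\exp(\pm i\pi/3)\right]. \tag{B1}
$$

The real part of $\eta+\epsilon\exp(\pm i\pi/3)$ is the fractional stretch of an arm of length $\sqrt3a$. This gives Eq. (4).

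The imaginary part is the rotation of that arm. The vertex angle therefore changes by $-\sqrt3\,{\rm Re}\,\epsilon$, and the bisector turns by ${\rm Im}\,\eta+\frac12{\rm Im}\,\epsilon$. The geocentric radius turns by $2e\sin\mathcal M$. If $\gamma$ denotes the angle from the radius to the outward bisector, then

$$
\delta\phi=-\beta_ke\cos\mathcal M,\qquad \gamma=-g_ke\sin\mathcal M, \tag{B2}
$$

where, for $k=0,+1,-1$,

$$
\beta_k=\left(0,\ \tfrac{\sqrt3}{2},\ -\tfrac{3\sqrt3}{2}\right),\qquad g_k=\left(0,\ \tfrac74,\ \tfrac54\right).
$$

**Secular rates.** Resolving Eq. (5) along the geocentric directions gives

$$
\begin{aligned}
F_r&=-f-b\,\delta\phi-s\gamma=-f+e\,(b\beta_k\cos\mathcal M+sg_k\sin\mathcal M),\\
F_\theta&=s+c\,\delta\phi-f\gamma=s+e\,(-c\beta_k\cos\mathcal M+fg_k\sin\mathcal M).
\end{aligned}
$$

To first order in $e$, we have $h=na^2$ and $r\dot r=na^2e\sin\mathcal M$. The required time averages are

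$$
\langle\exp(iv)\rangle=-e,\qquad \langle\exp(i\mathcal M)\cos\mathcal M\rangle=\tfrac12,\qquad \langle\exp(i\mathcal M)\sin\mathcal M\rangle=\tfrac i2 .
$$

Averaging Eq. (A1) then yields

$$
na\,\frac{\langle\dot z\rangle}{z}=-\left[\tfrac12(3-g_k)s+\beta_kc\right]-i\left[(1-g_k)f+\tfrac12\beta_kb\right]. \tag{B3}
$$

Only this satellite's own constants appear, so the spacecraft need not be identical. The imaginary part, added to Eq. (1), gives Eq. (6).

In the sum with weights $5,6,2$, the coefficient of $f/(na)$ is $-5+\frac{18}{4}+\frac24=0$. The coefficient of $b/(na)$ is $-\frac{6\sqrt3}{4}+\frac{6\sqrt3}{4}=0$. This proves Eq. (7).

Once $\bar\rho$ is known, $\dot\varpi_0$ fixes $f$ and $\dot\varpi_+$ fixes $b$. The real part of Eq. (B3) is $na\,\dot e/e$, which fixes $s$ from mode 0 and then $c$ from mode $+1$. The linear system for $(\bar\rho,f,b,s,c)$ thus has full rank.

A disturbance independent of the eccentricity adds a term $Q$ to $\dot z$. Its contribution to $\dot\varpi$ is ${\rm Im}(Q/z)$, which cancels between runs with opposite $z$.

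**Errors.** At leading order, acceleration noise contributes

$$
\dot\varpi=\frac{2F_\theta\sin v-F_r\cos v}{nae}.
$$

Over a run of many orbits, the variance of $\Delta\varpi$ is

$$
\frac{S_a}{2}\,\frac{(2+\frac12)\,\tau}{(nae)^2}=\frac{5S_a\tau}{4(nae)^2}.
$$

Averaging over three satellites and two runs divides this by six.

The mean of the three anomalies is, to first order, the phase of the excited mode. The links measure it with error at most $\sigma_L/(A_kae_k)$. Each endpoint therefore has variance at most $\sigma_\theta^2+\sigma_L^2/(A_kae_k)^2$ in $\varpi$. Differencing the two ends doubles this variance, and averaging two runs halves it.

Multiplying both contributions by $w_k^2\,[n/(2\pi G\tau)]^2$ and summing over $k$ gives Eq. (8).

## Appendix C: Derivation of the enclosed-mass inequality

Consider particles with specific energy $\mathcal E$, angular momentum $L>0$ and pericenter $q$. They move in a spherical potential $\Phi$ generated by a nondecreasing enclosed mass $M(r)$. Their radial velocity $u$ obeys $u^2=2\mathcal E-2\Phi-L^2/r^2$.

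With $x=r^{-2}$,

$$
\frac{d(u^2)}{dx}=GM(r)\,r-L^2 .
$$

The right side decreases as $x$ increases, so $u^2$ is concave in $x$. It vanishes at $r=q$. For $q\le r'\le r$ on the orbit, it therefore lies above its chord:

$$
u^2(r')\ge u^2(r)\,\frac{q^{-2}-r'^{-2}}{q^{-2}-r^{-2}}\ge u^2(r)\left(1-\frac{q^2}{r'^2}\right).
$$

For $q\le R\le r$, it follows that

$$
\int_q^R\frac{dr'}{|u(r')|}\le\frac{\sqrt{R^2-q^2}}{|u(r)|}\le\frac{R}{|u(r)|}. \tag{C1}
$$

The final bound also holds for $L=0$, because $|u|$ then increases inward. Orbits with $q>R$ contribute no mass inside $R$.

In a steady state, each family of orbits carries equal inward and outward mass fluxes $J$. It contributes $2J/|u(r)|$ to $4\pi r^2\rho(r)$, and $2J\int_q^Rdr'/|u(r')|$ to the mass inside $R$. Summing Eq. (C1) over families gives

$$
M_{\rm DM}(<R)\le4\pi R\,r^2\rho(r) \tag{C2}
$$

at every $r\ge R$ that does not exceed the smallest apocenter. Radial orbits approach equality as their speed grows, so the constant is sharp.

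Insert the resulting lower bound on $\rho(r)$ into Eq. (2). Since $(1-e\cos E)^{-1}\ge1+e\cos E$,

$$
\bar\rho\ge\frac{M_{\rm DM}(<R)}{4\pi Ra^2}\,\frac2\pi\int_0^\pi\frac{\sin^2E\,dE}{1-e\cos E}\ge\frac{M_{\rm DM}(<R)}{4\pi Ra^2},
$$

which is Eq. (14).
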